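# Observational equivalence in the ν-calculus is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ν-calculus of Pitts and Stark is the simply typed call-by-value λ-calculus with booleans and dynamically allocated names. It has no recursion and no assignment, and every program terminates. Observational equivalence has been known since 1993 to be decidable at first-order types. We prove that it is Π⁰₁-complete at a fixed second-order type, even when one of the two programs is λh.λx.x. Hence no effective proof system captures representation independence for dynamic allocation with callbacks. We also prove that equivalence is decidable at every second-order type with one argument and a ground result.

## 1. Introduction

Banerjee, Nagasamudram, Naumann and Nikouei [1] give a logic for proving that two implementations of a module are indistinguishable in the presence of dynamic allocation. Their assertions are first order, and they handle allocation by partial bijections between the references of two runs. They prove soundness and leave completeness open. They also note that encapsulation is especially difficult when allocation is combined with higher-order features.

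Behind this lies a basic question: can any effective method capture all valid reasoning about privately allocated references? In the language of [1], loops and integers make equivalence undecidable for unrelated reasons. The standard language that isolates the question is the ν-calculus [2, 3]. Its ground types are B (booleans) and N (names). Names can only be created, passed around and compared.

**Previous results.** Pitts and Stark [2] introduced a logical relation based on partial bijections. They showed that it is complete at first-order types and that equivalence is decidable there. Sabok, Staton, Stein and Wolman [5] later gave normal forms and a fully abstract probabilistic model, also at first order. The logical relation is incomplete at second order, where it misses the equivalence

νa.νb.λf.(f a ⇔ f b) ≈ λf.true : (N→B)→B.  (1)

Nominal games [6] and environmental bisimulations [7] treat all types, but give no decision procedure. To my knowledge, decidability above first order has been open since [2].

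Undecidability results for neighbouring languages use features that the ν-calculus lacks: divergence [8], mutable state [9], recursion [10], or unbounded lists [11].

**New results.** Let τ₀ = (B→N→N)→N→N, a type of order two.

**Theorem 1.** The set of programs M : τ₀ that are observationally equivalent to λh.λx.x is Π⁰₁-complete.

**Theorem 2.** Observational equivalence is also Π⁰₁-complete at the types

(N→N)→(N→N)→N→N,  (N→N→N)→N→N,  ((N→N)→N)→N,

and at every type of order at least three built from N alone.

A Π⁰₁-complete set is not recursively enumerable, so we obtain the following.

**Corollary.** Already at τ₀:

- No sound proof system with a recursively enumerable set of theorems proves all observational equivalences.
- In no fully abstract model is equality of the denotations of programs semidecidable.
- The size of a smallest distinguishing context has no computable bound.

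The positive result reaches beyond first order and includes the type of (1).

**Theorem 3.** Observational equivalence is decidable at every type σ→γ with σ first order and γ ground, uniformly in the type.

Thus order two is the least order at which undecidability occurs, and at that order two is the least number of arguments. Theorem 3 fails if γ may be first order, and it fails if σ may be second order.

I do not classify every type. For example, (N→N)→N→N remains open. The corollary also does not address completeness relative to true arithmetic.

**Method.** A closure that returns a secret name b when given a secret name a behaves like a proof of "a implies b". A client can store and compose such closures without learning a or b. We use them to build unforgeable certificates for the configurations of a counter machine. The program checks one machine step per call, and the client supplies the iteration.

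The reading of closures as implications was suggested by undecidable extensions of intuitionistic logic [13]. The unforgeability proof uses a Kripke logical predicate over security levels in the style of Denning [14]. The proof of Theorem 3 adapts Pixley's description of definable operations by partial isomorphisms [15] and the definability predicates of Jung and Tiuryn [16].

## 2. The calculus

Types and terms are

σ, τ ::= B | N | σ→τ

M ::= x | a | true | false | if M then M else M | M = M | λx.M | M M | νx.M.

Here a ranges over a countably infinite set 𝔸 of names, and = compares names. The term νx.M allocates a fresh name, binds it to x and continues with M. Typing is standard. Ground types have order 0, and ord(σ→τ) = max(ord σ + 1, ord τ).

We write new for νx.x and id for λx.x : N→N. We use let and boolean connectives as abbreviations. A *closed* term has no free variables but may contain names. A *program* is a closed term without names. The closed values are the booleans, the names and the closed abstractions.

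Evaluation is call-by-value, from left to right. The judgment s ⊢ M ⇓ (s′)V says that M, whose names lie in the finite set s, evaluates to V and allocates a set s′ of names disjoint from s. Evaluation always terminates and is deterministic up to the choice of s′. It is unaffected by names in s that do not occur in M [2, 3].

Closed terms M₁, M₂ : τ with names in s are *observationally equivalent*, written M₁ ≈ M₂, if every boolean context gives the same result on both. This relation is a congruence. We use the context lemma [3]:

> M₁ ≈ M₂ if and only if, for every P : B with names in s and no free variable other than ℓ : τ, the terms (let ℓ = M₁ in P) and (let ℓ = M₂ in P) have the same value.

Since evaluation terminates, inequivalence is semidecidable by enumerating P. So equivalence is in Π⁰₁ at every type, and only hardness needs proof.

## 3. Proof of Theorem 1

### 3.1 The construction

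A two-counter machine has a finite set Q of states, an initial state q_in and a halting state q_h. Every state other than q_h has one instruction, of one of two forms, where i ∈ {1,2}:

- inc(i,q′): increment counter i and go to q′.
- test(i,q′,q″): if counter i is zero, go to q′; otherwise decrement it and go to q″.

Whether a machine halts from (q_in,0,0) is Σ⁰₁-complete [12]. Fix a machine. We construct a program M that is equivalent to λh.λx.x exactly when the machine does not halt.

A *tag* is a state or the extra symbol succ. For a tag t and m,n ∈ ℕ, say that t(m,n) is *true* if either

- t = succ and n = m+1, or
- t ∈ Q and the configuration (t,m,n) is reachable from (q_in,0,0).

The program starts by allocating a set s₀ of distinct names:

- two keys k₁, k₂, a target u, and one name for each tag t, also written t (these are the *reserved* names);
- two names z₁, z₂, which represent zero;
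- selectors e₀,…,e_r, one for each operation in the table below.

**Certificates.** A *table* [a₁↦b₁,…,aₙ↦bₙ] is the function

λx. if x = a₁ then b₁ else … if x = aₙ then bₙ else x.

Define

cert_t(a₁,a₂) = νc.νd.[k₁↦a₁, k₂↦a₂, a₁↦c, c↦d, a₂↦d, t↦d, d↦u].

For f : N→N, the check "*f shows t(a₁,a₂)*" is the following code. First compute

a₁ = f k₁,  a₂ = f k₂,  c = f a₁,  d = f c.

Then check that f a₂ = d, f t = d and f d = u. Finally check that a₁, a₂, c, d are pairwise distinct and that none of them is reserved. The check binds a₁ and a₂ for later use.

**Operations.** Each operation is a term of type N→N with free variables f, g : N→N. It returns the listed result if its checks succeed, and id otherwise.

| Operation | Checks | Result |
|---|---|---|
| List | none | [e₀↦e₁, …, e_{r−1}↦e_r] |
| Start | none | cert_{q_in}(z₁,z₂) |
| Grow_q | f shows q(a₁,a₂) | νn. cert_succ(aᵢ,n) |
| Inc_q | f shows q(a₁,a₂); g shows succ(b₁,b₂); b₁ = aᵢ | cert_{q′}(a₁,a₂), with b₂ in place of aᵢ |
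| Zero_q | f shows q(a₁,a₂); aᵢ = zᵢ | cert_{q′}(a₁,a₂) |
| Dec_q | f shows q(a₁,a₂); g shows succ(b₁,b₂); b₂ = aᵢ | cert_{q″}(a₁,a₂), with b₁ in place of aᵢ |
| Halt | f shows q_h(a₁,a₂) | λx.u |

We include Grow_q and Inc_q for each state q with instruction inc(i,q′). We include Zero_q and Dec_q for each state q with instruction test(i,q′,q″). Number the operations Op₀,…,Op_r, with Op₀ = List. Put

```
L = λh. let f = h true in
        let g = h false in
        let e = g new in
        if e = e₀ then Op₀ else … if e = e_r then Op_r
        else if g e₀ = u then (λx.new) else id
```

Let M = νs₀.L, where the names of s₀ become bound variables, and let L₀ = λh.λx.x. Both are programs of type τ₀, and M is computable from the machine.

A client initially knows no selector, so its calls reach the last line of L. That line lends e₀ to a callback and reports whether the callback can produce u.

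### 3.2 If the machine halts, M and L₀ are distinguishable

Define

pack(e,f,g) = λb.λx. if b then f x else (let y = g x in if y = x then e else y).

Suppose each of f and g is either id or a certificate for two distinct unreserved names. Then pack(eⱼ,f,g) false returns eⱼ on a fresh name. If g is a certificate, it also agrees with g on the seven listed arguments. So L(pack(eⱼ,f,g)) runs Opⱼ, and f and g show what they certify.

Suppose the machine halts. From its finite run we write a name-free term Run(ℓ,x) : N, a sequence of let-bindings, which returns u when ℓ = L and x = e₀.

The term first uses List to obtain all the selectors, and then calls Start. It then follows the run of the machine. At a configuration (q,m₁,m₂) it holds a certificate for q(a₁,a₂). For each i it also holds a stack of mᵢ succ-certificates forming a path from zᵢ to aᵢ. These stacks are only bookkeeping for the let-bound variables.

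- For an increment, it calls Grow_q, pushes the result, and passes that result to Inc_q.
- For a decrement, it pops the top certificate and passes it to Dec_q.
- If the tested counter is zero, then aᵢ = zᵢ, and it calls Zero_q.

The two paths consist of distinct unreserved names and are disjoint, so every check succeeds. At the end the term calls Halt and applies the result to x, obtaining u.

Now put

H = λb.λx. let F = ℓ(pack(x,id,id)) in if F x = x then x else Run(ℓ,x).

Take ℓ = L. If x ∉ s₀, the inner call reaches the last line of L and returns id, so H b x returns x. If x = e₀, the inner call runs List, so F x = e₁ and H b x returns u. Therefore L H reaches its last line and returns λx.new. The test

νn. (let F = ℓ H in F n) = n  (2)

is thus false for M. It is true for L₀.

### 3.3 If the machine does not halt, u stays secret

In §3.3 and §3.4, assume that the machine does not halt. Then no statement q_h(m,n) is true.

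The difficulty is that L passes secrets to the client's callbacks, and these can call L again. Inside such a callback the client can obtain u and forge certificates. We must show that none of this can be carried out of the callback.

**Levels.** A *node* is a pair x = (m,j) ∈ ℕ², and its *value* is |x| = m. A *fact* is a tuple φ = (t,x,y,j), where t is a tag, x and y are nodes, j ∈ ℕ, and t(|x|,|y|) is true. In both cases j only supplies infinitely many copies.

The *levels* are the nodes, the tags, two symbols C_φ and D_φ for each fact φ, and three further symbols κ, ω and ⊤. They carry the partial order generated by:

- κ < x for every node x;
- x < C_φ < D_φ, y < D_φ and t < D_φ, for every fact φ = (t,x,y,j);
- w ≤ ω < ⊤ for every level w ≠ ⊤.

The nodes and the symbols C_φ, D_φ are the *inner* levels.

A *labelling* is a map μ from a finite set of names containing s₀ to levels, such that:

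1. μ(kᵢ) = κ, μ(u) = ω, μ(t) = t, μ(zᵢ) = (0,i) and μ(eⱼ) = ⊤.
2. Every unreserved name has either an inner label or the label ⊤.
3. No two names have the same inner label.

A labelling can always be extended by giving new names the label ⊤. Intuitively, code at level w may know the names whose labels are at least w. So ⊤ means public.

**Safety.** Write w ⇝ w′ if w = ⊤ or w′ = w. This relation is reflexive and transitive. For closed values and terms with names in dom μ, define safety by induction on types:

- Both booleans are (μ,w)-safe.
- A name a is (μ,w)-safe if w ≤ μ(a).
- A function value V is (μ,w)-safe if V U is a (μ′,w′)-safe computation whenever μ′ ⊇ μ is a labelling, w ⇝ w′, and U is a (μ′,w′)-safe value.
- A term P is a (μ,w)-safe computation if, whenever dom μ ⊢ P ⇓ (s′)V, some labelling μ′ ⊇ μ with domain dom μ ∪ s′ makes V (μ′,w)-safe.

Safety of values is monotone: a (μ,w)-safe value is (μ′,w′)-safe whenever μ′ ⊇ μ and w ⇝ w′.

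**Lemma 4.** Substituting (μ,w)-safe values for all free variables of a name-free term gives a (μ,w)-safe computation.

*Proof.* Use induction on the term, for all μ and w at once. Variables and boolean constants are immediate. For an abstraction, use monotonicity and the induction hypothesis for the body. For νx.P, label the new name ⊤, which is safe at every level, and use the hypothesis for P.

For an application, conditional or equality, apply the hypothesis to the subterms in evaluation order, extending the labelling each time. Values obtained earlier remain safe by monotonicity. For an application, finish with the safety of the function and w ⇝ w. ∎

Given a labelling μ, write a ⊑_w b if w′ ≤ μ(a) implies w′ ≤ μ(b) for every w′ with w ⇝ w′. In particular, a ⊑_⊤ b means μ(a) ≤ μ(b). The relation persists when μ is extended.

**Lemma 5.**

(i) A table is (μ,w)-safe if each of its entries a↦b satisfies a ⊑_w b.

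(ii) Let f : N→N be (μ,w)-safe, let a be any name in dom μ, and suppose dom μ ⊢ f a ⇓ (s′)b. Then a ⊑_w b under some labelling μ′ ⊇ μ with domain dom μ ∪ s′.

*Proof.* (i) A table returns either its argument or the target of an entry for that argument.

(ii) If w = ⊤, apply the safety of f at level w′ = μ(a). If w ≠ ⊤ and w ≤ μ(a), apply it at level w. In the remaining case a ⊑_w b holds vacuously, and we label all of s′ with ⊤. ∎

**Lemma 6.** L is (μ,⊤)-safe for every labelling μ.

*Proof.* Take any labelling μ, any level w and any (μ,w)-safe h. We follow the evaluation of L h, extending the labelling as we go and continuing to call it μ.

The values f and g are safe at level w because h is. Label the name created by new with ⊤. Apply Lemma 5(ii) to every call of f or g. After all checks have run, every observed call with argument a and result b satisfies a ⊑_w b.

It remains to show that the returned function is safe. For id and λx.new this follows from Lemma 4. For the result of List it follows from Lemma 5(i). For Halt and for certificates there are two cases.

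*Case w ≠ ⊤.* Since w ≤ ω, the name u is safe, and so is λx.u.

Suppose the result is cert_t(a₁,a₂). Label its new names c and d with ⊤, and likewise the name n if the operation is Grow. Entries with target c, d or u satisfy ⊑_w because their targets are safe.

This leaves the entries kᵢ↦aᵢ. The name aᵢ is zᵢ, or is n, or was returned by f or g on k₁ or k₂. Both keys have label κ, so kᵢ ⊑_w aᵢ in each case. Lemma 5(i) applies.

*Case w = ⊤.* We claim that if f or g shows t(a₁,a₂), then μ(a₁) and μ(a₂) are nodes and t(|μ(a₁)|,|μ(a₂)|) is true.

The calls made by the check give

μ(a₁) ≤ μ(c) ≤ μ(d) ≤ ω,  μ(a₂) ≤ μ(d),  t ≤ μ(d).

So none of a₁, a₂, c, d has label ⊤. These names are distinct and unreserved, so their labels are four distinct inner levels.

Every strict chain of three inner levels has the form x < C_φ < D_φ with φ = (t′,x,y,j). Hence μ(a₁) = x, μ(c) = C_φ and μ(d) = D_φ for such a fact φ. The only inner levels strictly below D_φ are x, y and C_φ, so μ(a₂) = y. The only tag below D_φ is t′, so t = t′. Since φ is a fact, the claim follows.

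By the claim, the check of Halt fails.

Suppose another operation returns a certificate. If the operation is Grow, first label n with an unused node of value |μ(aᵢ)|+1. In every case the certificate now has a tag t and two arguments labelled by nodes x and y, and t(|x|,|y|) is true:

- For Start and Grow this holds by construction.
- For Inc, Zero and Dec, the claim shows that f describes a reachable configuration. The remaining checks ensure that the result describes its successor. In Zero, aᵢ = zᵢ forces the counter to be zero. In Dec, the succ-certificate forces it to be positive.

Choose j so that, for φ = (t,x,y,j), neither C_φ nor D_φ is in use. Give these labels to the certificate's new names c and d. All seven entries of the table then go upward in the order, so Lemma 5(i) applies. ∎

### 3.4 From secrecy to equivalence

Call a term *public* if it contains no name of s₀ and has no free variable other than ℓ : τ₀. We count ℓ itself as a public value. Write P[V] for P with V substituted for ℓ. All evaluations below start from a set of names containing s₀.

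**Lemma 7.** If G : N→N is public, then G[L] e₀ does not evaluate to u.

*Proof.* Label every existing name outside s₀ with ⊤. The term G[L] e₀ is obtained from a name-free term by substituting L and names labelled ⊤. By Lemmas 4 and 6 it is a safe computation at level ⊤. So its value has label ⊤, whereas u has label ω. ∎

**Lemma 8.** Suppose P is public and P[L] evaluates to V. Then V = U[L] for a public value U, and P[L₀] evaluates to U[L₀], allocating a subset of the same names.

*Proof.* Use induction on the evaluation derivation. Newly allocated names lie outside s₀, and substituting public values for bound variables keeps a term public. So each evaluation rule is matched by the same rule for P[L₀], except for an application whose function part yields the public value ℓ.

In that case, the induction hypothesis gives a public value W for the argument. The body of L evaluates W[L] false. By the induction hypothesis for this subderivation, the result is G[L] for a public value G.

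The body then evaluates G[L] new. By the induction hypothesis again, the result is a name outside s₀, so it is not a selector. Evaluation therefore reaches the last line of L. By Lemma 7 the result is id. This is public, and it is also the value of L₀ W[L₀]. ∎

Apply Lemma 8 to any name-free P : B with no free variable other than ℓ. The context lemma gives M ≈ L₀.

Together with §3.2, this shows that M ≈ L₀ if and only if the machine does not halt. Theorem 1 follows. ∎

## 4. Proof of Theorem 2

For each of the three listed types we give a name-free term W with free variable ℓ. We compare (let ℓ = M in W) with (let ℓ = L₀ in W).

If the machine does not halt, these are equivalent by congruence. If it halts, it suffices to rewrite the test (2) so that it uses the wrapped value w in place of ℓ. In that test, every use of ℓ can be written as (let F = ℓ h in R), where R : N and h has the form λb.λx.….

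**The type (N→N)→(N→N)→N→N.** Take

W = λf.λg. ℓ(λb. if b then f else g),

and replace ℓ h by w (h true) (h false).

**The type (N→N→N)→N→N.** Take

W = λG. ℓ(λb.λa.νx. if b then G x a else G (G x x) a).

Replace ℓ h by

w (νm.λx.λy. if x = m then h false y else if x = y then m else h true y).

The name x allocated in W differs from m and a. So the callback received by ℓ computes h b a on arguments b and a, as required.

**The type ((N→N)→N)→N.** Encode a pair (b,a) as a function:

code(true,a) = νm.λx. if x = m then a else m,

code(false,a) = νm.νm′.λx. if x = m then m′ else if x = m′ then a else m.

Iterate a function four times, starting from a fresh name. The first code gives m, a, m, a. The second gives m, m′, a, m. Any function returned by L or L₀ gives four equal names or four distinct names. So a name-free term can tell codes from returned functions, and can recover b and a from a code. Take

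W = λK. K (ℓ(λb.λa. K (code(b,a)))),

and replace (let F = ℓ h in R) by

w (λF. if F is a code of (b,a) then h b a else R).

Each callback made by ℓ is answered by h, and the result of ℓ is passed to R.

**Higher orders.** Write α ◁ β if there are name-free closed values e : α→β and p : β→α with p(e x) ≈ x for x : α. Then M₁ ≈ M₂ if and only if e M₁ ≈ e M₂. So equivalence at α reduces to equivalence at β.

The relation ◁ is reflexive and transitive. We have β ◁ (α→β), using constant functions and the fact that every type is inhabited. Also, α ◁ α′ and β ◁ β′ imply (α→β) ◁ (α′→β′), by pre- and post-composition.

Put N₀ = N and N_{k+1} = N_k→N. By induction on k, these facts give N_k ◁ α for every type α of order at least k built from N alone. Since N₃ = ((N→N)→N)→N, the theorem follows. ∎

## 5. Proof of Theorem 3

We characterize equivalence by a family of partial bijections that all callbacks must preserve simultaneously. There are only finitely many candidate families, and each can be checked.

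### 5.1 Operations and links

We use the standard model in nominal sets with the name-generation monad T ([4]; [17, §9.6]). We need the following facts about it.

- The elements of TX have the form νā.v with v ∈ X. Bound names can be renamed and reordered, and unused ones can be dropped.
- ⟦α→β⟧ consists of the finitely supported functions ⟦α⟧ → T⟦β⟧. Terms have the usual monadic call-by-value interpretation.
- If s ⊢ P ⇓ (s′)V, then ⟦P⟧ = νs′.⟦V⟧.
- T⟦B⟧ = {true,false} and T⟦N⟧ = 𝔸 ∪ {new}.

So the denotation of a closed ground term is its value, except that a name allocated during its evaluation is reported as new.

Fix τ = σ→γ with σ = γ₁→…→γ_m→γ₀, where m ≥ 1 and γ and all γ_l are ground. The case of ground σ is covered by [2]. Let M₁, M₂ : τ have names in s, and compute s ⊢ Mᵢ ⇓ (sᵢ)Vᵢ. Call the names in S = s ∪ s₁ ∪ s₂ *special*.

Let Γ range over finite lists of ground variables. A *point* of Γ is a pair p = (i,η), where i ∈ {1,2} is its *side* and η assigns values to Γ.

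A *test* over Γ is a name-free term P with free variables among Γ and ℓ : τ. Write P(p) for its denotation under η with ℓ = Vᵢ. Write p ∼ q if all boolean tests agree at p and q. By the context lemma,

M₁ ≈ M₂ if and only if (1,η_s) ∼ (2,η_s), where η_s enumerates s.  (3)

In this section, an *operation* over Γ is a function φ from points to T⟦B⟧ or to T⟦N⟧ that is *equivariant*: it commutes with the permutations of 𝔸 that fix S pointwise. It is *pure* if it never returns new. Every ground test denotes an operation.

By equivariance, a name returned at (i,η) is special or occurs in η. The points of Γ have finitely many orbits. Hence there are finitely many operations over Γ, each given by a finite table. On each side, an operation is computed by a term that performs a case analysis using the names of S.

A *link* is a triple (i,j,R), where i,j ∈ {1,2} and R is a bijection between two subsets of 𝔸 that both contain 𝔸∖S. We allow i = j. Extend R by the identity on the booleans and on new. The link *relates* (i,η) to (j,η′) if η(x) R η′(x) for every variable x. An operation φ *preserves* the link if φ(p) R φ(q) whenever the link relates p to q.

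Call a pair in R *generic* if neither component is special. There are infinitely many generic pairs and at most 2|S| others. The *shape* of the link is

(i, j, R ∩ S², S ∩ dom R, S ∩ ran R).

There are finitely many shapes. Two links of the same shape differ only by permutations fixing S, one applied on each side. So they are preserved by the same operations.

For a set 𝓡 of shapes, let Pol(𝓡) be the set of operations that preserve all links with shape in 𝓡. Membership in Pol(𝓡) is decidable. It suffices to check one link of each shape, on assignments drawn from its non-generic pairs and |Γ| fixed generic pairs.

We use three elementary properties of Pol(𝓡).

- **(P1)** It contains the variables, the boolean constants and equality. It is closed under conditionals and under substitution of its pure members for variables.
- **(P2)** It is closed under ν-binding of a name variable. To see this, give the bound variable a generic pair unused by the two points. One result is the first name of this pair exactly when the other result is the second.
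- **(P3)** Each member φ equals νn.φ′ for a pure member φ′. Let φ′ return n wherever φ returns new.

Let ψ be an operation of type γ₀ over Γ, y₁, n̄₁, …, n̄_{m−1}, y_m. Here y_l : γ_l, and each n̄_l is a block of name variables. Define

F_ψ = λy₁.νn̄₁.λy₂. … νn̄_{m−1}.λy_m.ψ,

call(ψ)(p) = ⟦Vᵢ⟧(F_ψ(p)) for p = (i,η).

Then call(ψ) is an operation over Γ, and its table can be computed by evaluation. Say that 𝓡 is *closed* if ψ ∈ Pol(𝓡) always implies call(ψ) ∈ Pol(𝓡).

### 5.2 Closed families characterize equivalence

**Lemma 9.** If 𝓡 is closed, every ground test denotes a member of Pol(𝓡).

*Proof.* We define sets Val_α(Γ) and Cmp_α(Γ) of equivariant functions from the points of Γ to ⟦α⟧ and to T⟦α⟧ respectively. A function over Γ is also regarded as a function over any larger list of variables.

- For ground α, Val_α(Γ) consists of the pure members of Pol(𝓡) of type α over Γ.
- Cmp_α(Γ) = {νn̄.v : v ∈ Val_α(Γ,n̄)}.
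- v ∈ Val_{α→β}(Γ) if v v′ ∈ Cmp_β(Γ′) for all Γ′ ⊇ Γ and all v′ ∈ Val_α(Γ′).

These sets are stable under enlarging Γ. By (P2) and (P3), Cmp at a ground type consists of exactly the members of Pol(𝓡) of that type.

Both families are closed under conditionals whose guard lies in Val_B. This follows by induction on types. For ground Val it is (P1). It passes from Val_α to Cmp_α by the equation

(if b then νn̄.v else νn̄′.v′) = νn̄.νn̄′.(if b then v else v′).

It passes from Cmp_β to Val_{α→β} by applying both branches to the argument.

Next, a name-free term denotes an element of Cmp(Γ) whenever its free variables are interpreted in Val(Γ). This is an induction on the term, for all Γ at once. Variables and constants are immediate. Abstraction follows from the definition of Val and the hypothesis at larger Γ. For νx, add x to Γ. For application, equality and conditionals, move the ν-prefixes of the evaluated subterms to the outside. Then use, respectively, the definition of Val, (P1), and closure under conditionals.

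It remains to show that the interpretation of ℓ lies in Val_τ. Let v ∈ Val_σ(Γ). Applying v to a new variable y₁ gives v y₁ = νn̄₁.v₁ with v₁ ∈ Val(Γ,y₁,n̄₁). Continue in this way through all m arguments. By extensionality, v = F_ψ for some ψ ∈ Pol(𝓡). Since 𝓡 is closed, ℓ v = call(ψ) lies in Pol(𝓡), and hence in Cmp_γ(Γ). ∎

Let 𝓡* be the set of shapes of the links that every ground test preserves.

**Lemma 10.** If p ∼ q, then some link with shape in 𝓡* relates p to q. Moreover, 𝓡* is closed.

*Proof.* Suppose p ∼ q. For a test P : N, we have P(p) = new exactly when the boolean test P = P is false at p. So P(p) = new if and only if P(q) = new. Put

R₀ = {(P(p),P(q)) : P : N is a test and P(p) ≠ new}.

This relation is finite, since its names are special or occur in p or q. It is a partial bijection, because P = P′ is a boolean test. It relates the names assigned by p and q, because variables are tests.

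Extend R₀ to a link R_{p,q} by matching the remaining non-special names on the two sides in any way. Call the new pairs *added*.

We show that every ground test preserves this link. In two related assignments, each variable holds a common boolean, a pair from R₀, or an added pair. Substitute constants for variables of the first kind and the corresponding tests for variables of the second kind. The two values of the given test then take the form θ(p,c̄) and θ(q,d̄). Here θ is a test with additional variables x̄, and the (c_l,d_l) are distinct added pairs.

The names c̄ are fresh for S and p, and the names d̄ are fresh for S and q. Since tests are closed under ν-binding, (p,c̄) ∼ (q,d̄). This settles the case of boolean θ.

For θ : N, it shows that one value is new exactly when the other is. It also shows that the first value is c_l exactly when the second is d_l. In the remaining case, the two values are those of νx̄.θ at p and q, so they form a pair in R₀. This proves the first assertion.

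For the second assertion, we show that every φ ∈ Pol(𝓡*) is denoted by a test.

For each point p there is a test P with P(p) = φ(p). This is clear unless φ(p) is a special name. In that case φ(p) lies in the domain of R_{p,p}, because φ preserves that link. Added pairs contain no special names, so φ(p) is the value of a test at p.

If q ∼ p, then φ and P both preserve R_{p,q}, and so φ(q) = P(q). Thus φ agrees with a test on each ∼-class.

There are finitely many classes over Γ, since each is a union of orbits. So each class is defined by a boolean test, namely a finite conjunction of separating tests or their negations. A case distinction over the classes gives a test for φ.

Finally, if ψ ∈ Pol(𝓡*), then ψ is denoted by a test. Hence call(ψ) is denoted by the test ℓ F_ψ, and so lies in Pol(𝓡*). ∎

Combining (3) with Lemmas 9 and 10 gives the characterization.

**Proposition 11.** M₁ ≈ M₂ if and only if some closed set of shapes contains the shape of a link (1,2,R) with R the identity on s.

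**Example.** For (1), take S = {a,b} and two links: (1,1,π), where π swaps a and b, and (1,2,I), where I is the identity on 𝔸∖S. Suppose ψ preserves both. On side 1, call(ψ) is the truth value of ψ(η,a) ⇔ ψ(η,b). This is invariant under π. It is true when η avoids S, because π then fixes η. On side 2, call(ψ) is always true. So the family is closed, which proves (1).

### 5.3 Closedness is decidable

Regard each complete call of the argument of Vᵢ, with all m arguments supplied, as a *query* to an oracle. Allow the oracle to give any answer of type γ₀.

Every such run of Vᵢ terminates, since the usual reducibility proof is unaffected by a primitive that returns arbitrary ground values. Up to renaming, a query has finitely many answers: a boolean, a special name, a name already seen in the run, or one further name. By König's lemma the tree of runs is finite. By exploring it for i = 1 and i = 2, we compute a bound K on the number of queries in any run.

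**Lemma 12.** If 𝓡 is not closed, then some ψ with at most 2|S| + 2K + m variables witnesses this.

*Proof.* Take ψ ∈ Pol(𝓡), a link with shape in 𝓡, and related points p and q at which the values of call(ψ) are not related.

By (P1), we may substitute constants for the boolean variables of Γ and identify name variables of Γ that have equal values. The variables of Γ then hold distinct pairs of the link. At most 2|S| of them hold non-generic pairs. Call the other variables of Γ, together with all variables in the blocks n̄_l, *auxiliary*.

Consider the two runs that compute call(ψ) at p and at q. In the environment of each query, the auxiliary variables have distinct non-special values. Mark an auxiliary variable if its value is the answer to some query in whose environment it holds that value. Each query marks at most one variable, so at most 2K variables are marked.

A name bound to an unmarked auxiliary variable is never an answer. Otherwise, consider the first time in a run that such a name c is an answer. Until then Vᵢ has not received c, so c is not the value of any y_l. Since c is neither special nor allocated by this query, it is the value of some other variable in the query's environment. This can only be the auxiliary variable to which c was originally bound. That variable would then be marked, a contradiction.

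So Vᵢ never receives these names, never passes them as arguments, and never returns them. At every query, the values of the unmarked auxiliary variables x̄ are distinct, are fresh for S and for all other variables, and are not returned.

Therefore ψ′ = νx̄.ψ, with x̄ removed from Γ and from the blocks, gives the same answers in both runs. The two results are unchanged, so they are still unrelated. By (P2), ψ′ ∈ Pol(𝓡), and it has at most 2|S| + 2K + m variables. ∎

Up to renaming variables, there are finitely many operations within this bound, and finitely many ways to distribute their variables between Γ and the blocks. For each we can compute call(ψ) and decide whether ψ and call(ψ) lie in Pol(𝓡). So closedness is decidable.

There are finitely many sets of shapes, so the condition in Proposition 11 is decidable. This proves Theorem 3. ∎
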